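# Optimal habitats always touch the boundary, but can be fragmented in convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the principal eigenvalue of the Neumann Laplacian, or of one of its fractional powers, over indefinite weights. The optimal favourable region has been expected to touch the boundary and to be connected. We prove that each of its patches touches the boundary, for every domain, volume and fractional order. We disprove connectedness: in smooth, uniformly convex domains of high dimension, all optimal regions can have arbitrarily many patches. For the Laplacian on a smooth convex domain, the number of patches never exceeds the dimension.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded connected Lipschitz domain, let $A=-\Delta$ with Neumann conditions, and let $0<s\le1$. Suppose that $m$ changes sign and $\int m<0$. A population obeying $u_t+d^sA^su=mu-u^2$ survives exactly when $d^s\lambda<1$, where $\lambda$ is the positive principal eigenvalue of $A^su=\lambda mu$.

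Cantrell and Cosner [4] asked which arrangement of resources minimizes $\lambda$. Among weights with $-\beta\le m\le1$ and prescribed mean, the minimum is attained at a weight $m_D=1_D-\beta1_{\Omega\setminus D}$ [12, 15]. For a volume fraction $0<v<\beta/(1+\beta)$, the problem is therefore
$$\Lambda=\min_{|D|=v|\Omega|}\ \min\Big\{\frac{\|A^{s/2}u\|_2^2}{\int m_Du^2}:\int m_Du^2>0\Big\}.$$
An optimal set $D$ has an eigenfunction $u\ge0$ with $A^su=\Lambda m_Du$. By the bathtub principle, $\{u>t\}\subset D\subset\{u\ge t\}$ a.e. for some $t$. We write $\Lambda'=(1+\beta)\Lambda$.

Let $S(D)\subset\overline\Omega$ be the support of $1_D\,dx$. The *patches* of $D$ are the connected components of $S(D)$.

**Previous results.** Two basic questions are whether $D$ touches $\partial\Omega$ and whether it is connected; see [13, Open Problem 1]. Pellacci and Verzini [15, Section 5] raise the connectedness question for fractional diffusion. For $s=1$, both answers are known to be positive:

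- on intervals [5, 12];
- on boxes, by Steiner symmetrization, which also gives connectedness on rectangular tori [2, 11];
- on smooth domains when $v$ is sufficiently small, by Mazzoleni, Pellacci and Verzini [14]. The asymptotic shape and location in this regime are found in [8].

For arbitrary volume, [14] describes both properties as widely expected but unknown. We prove the first and disprove the second.

**Theorem A.** *For all $\Omega,s,\beta,v$ as above, every patch of every optimal set meets $\partial\Omega$. For the same problem on any flat torus, every optimal set has exactly one patch.*

**Theorem B.** *Let $0<s\le1$ and $k\ge2$. There is $v\in(0,1)$ such that, in every sufficiently large dimension, some smooth uniformly convex domain $\Omega$ has the following property.*

*If $\beta>v/(1-v)$ is close enough to $v/(1-v)$, then every optimal set $D$ is, up to a null set, a union of $k$ sets at positive distance from one another, each of measure at least $|D|/(2k)$.*

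*For the volume fraction $1-v$ and $\beta$ slightly larger than $(1-v)/v$, the same conclusion holds for the unfavourable region $\Omega\setminus D$.*

**Theorem C.** *Let $s=1$, $N\ge2$, and let $\Omega$ be smooth and convex. Then every optimal set has at most $N$ patches. Each meets $\partial\Omega$ in a set of positive $\mathcal H^{N-1}$ measure.*

Thus, for $s=1$, the dimension in Theorem B must grow with $k$. We do not determine the least dimension in which fragmentation occurs. In particular, we do not decide whether two patches can occur in a planar convex domain.

Theorem A is an analogue of Earnshaw's theorem in electrostatics. The passage from a log-concave measure to a convex body in Theorem B follows an idea used by de Dios Pont [7] for the hot spots problem. Theorem C uses second variations, in the spirit of [6, 16]. By contrast with Theorem B, isoperimetric regions in strictly convex domains are connected [16].

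## 2. Proof of Theorem A

Put $c=\Lambda\beta$ and $\mathcal K=(A^s+c)^{-1}$. If $|D'|=|D|$, optimality gives $\Lambda'\int_{D'}\phi^2\le\|\mathcal K^{-1/2}\phi\|_2^2$ for all $\phi$. Taking adjoints,
$$\Lambda'\langle g,\mathcal Kg\rangle\le\|g\|_2^2\qquad\text{whenever }|\{g\ne0\}|\le|D|.\tag{2.1}$$
Equality holds for $f=1_Du$, because $u=\Lambda'\mathcal Kf$.

Write $G_\tau=(A+\tau)^{-1}$. Then $\mathcal K=\int G_\tau\,d\varrho(\tau)$ for a positive measure $\varrho$ on $(0,\infty)$. For $s=1$ it is the unit mass at $c$. For $s<1$ it is given by Kato's formula
$$d\varrho=\frac{\sin\pi s}{\pi}\,\frac{\tau^s\,d\tau}{\tau^{2s}+2c\tau^s\cos\pi s+c^2}.$$
Each $G_\tau$ is positivity improving. Hence $u>0$ a.e. and $\operatorname{supp}f=S(D)$.

Suppose a patch misses $\partial\Omega$. A component of a compact metric space is the intersection of the clopen sets containing it. So $S(D)=S_1\sqcup S_2$ with $S_1,S_2$ compact and $\emptyset\ne S_1\subset\Omega$. Here $S_2$ may be empty.

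Put $f_i=f1_{S_i}$ and $f^h=f_1(\cdot-h)$. For small $h\in\mathbb R^N$, the function $f^h+f_2$ is a rearrangement of $f$. Define
$$F_\tau(h)=\langle f^h+f_2,G_\tau(f^h+f_2)\rangle .$$
By (2.1), $\int F_\tau\,d\varrho$ has a local maximum at $h=0$. We show that every $F_\tau$ is strictly subharmonic on a fixed ball about $0$. Averaging over a sphere then gives a contradiction.

Let $G^0=(\tau-\Delta)^{-1}$ on $\mathbb R^N$, and let $H=G_\tau-G^0$ on $L^2(\Omega)$. We have
$$\langle g,G_\tau g\rangle=\sup_w\int_\Omega\big(2gw-|\nabla w|^2-\tau w^2\big).$$
Choosing $w=G^0g$ gives
$$\langle g,Hg\rangle\ge\int_{\mathbb R^N\setminus\Omega}\big(|\nabla G^0g|^2+\tau(G^0g)^2\big).\tag{2.2}$$
The kernel of $H$ satisfies $\Delta_xH=\Delta_yH=\tau H$, so it is smooth on $\Omega\times\Omega$. By (2.2) and mollification, $H$ is nonnegative on compactly supported distributions.

The quantity $\langle f^h,G^0f^h\rangle$ does not depend on $h$, and $\Delta G_\tau f_2=\tau G_\tau f_2$ near $S_1$. Therefore
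$$\Delta F_\tau(h)=2\tau\langle f^h,Hf^h\rangle+2\sum_i\langle\partial_if^h,H\partial_if^h\rangle+2\tau\langle f^h,G_\tau f_2\rangle .$$
All three terms are nonnegative. The first is positive by (2.2), since $G^0f^h>0$. This proves the first assertion.

On a torus, suppose $S(D)=S_1\sqcup S_2$ with both sets compact and nonempty. Now $\langle f^h,G_\tau f^h\rangle$ is constant, so $\Delta F_\tau=2\tau\langle f^h,G_\tau f_2\rangle>0$. This gives the same contradiction. ∎

## 3. Proof of Theorem B

As the mean of $m_D$ tends to zero, the problem becomes that of maximizing the $H^{-s}$ norm of $1_D-v$. We first study this limit for an exponential measure on a slightly obtuse cone, truncated far from its vertex. Maximizers of small mass $\delta$ lie far out along the edges. To first order in $\delta$, it does not matter how the mass is divided among the edges. At second order, an equal division wins.

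### 3.1. Tools

Let $\mu$ be a probability measure on a convex open set, with density proportional to $e^{-V}$ for an affine function $V$. Let $A$ now denote the operator of the form $\int|\nabla\phi|^2d\mu$ on $H^1(\mu)$. Put
$$P_t=e^{-tA},\qquad \bar f=\int f\,d\mu,\qquad R_\tau f=(A+\tau)^{-1}(f-\bar f),$$
$$\mathcal E_\tau(\phi)=\int(|\nabla\phi|^2+\tau\phi^2)\,d\mu .$$
Let $d\sigma=\pi^{-1}\sin(\pi s)\,\tau^{-s}d\tau$ if $s<1$, and let $\sigma$ be the unit mass at $0$ if $s=1$. Then $\int(1+\tau)^{-1}d\sigma=1$. Define
$$Uf=A^{-s}(f-\bar f)=\int R_\tau f\,d\sigma=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}(P_tf-\bar f)\,dt .$$
Set $I(f)=\langle f,Uf\rangle$ and $I(E)=I(1_E)$. We use two known facts.

**(F1)** [10, 3] If $\phi$ has median zero, then $\int|\phi|\,d\mu\le C(\int|x|^2d\mu)^{1/2}\int|\nabla\phi|\,d\mu$, with $C$ universal. Consequently $A$ has a spectral gap of at least $c/\int|x|^2d\mu$.

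**(F2)** The Bakry–Émery estimate $\operatorname{Lip}(P_tf)\le t^{-1/2}\|f\|_\infty$ holds. For nonsmooth convex sets, see [1, Theorem 6.5].

If the set has diameter $d$, then (F2) shows that $P_{d^2}$ halves oscillations. For $|f|\le1$, it follows that
$$\|P_tf-\bar f\|_\infty\le4\cdot2^{-t/d^2},\qquad\|R_\tau f\|_\infty\le\frac C{\tau+d^{-2}},\qquad\operatorname{Lip}(R_\tau f)\le Cd,\tag{3.1}$$
$$\|Uf\|_\infty\le Cd^{2s},\qquad\|Uf-P_rUf\|_\infty\le Cr^s.\tag{3.2}$$
The last bound follows by shifting $t$ in the formula for $U$. None of these constants depends on the dimension.

### 3.2. The model

Let $0<\varepsilon<1/(2k)$. Choose unit vectors $e_1,\dots,e_k\in\mathbb R^k$ with $e_i\cdot e_j=-\varepsilon$ for $i\ne j$. Their Gram matrix has eigenvalues in $[1/2,2]$. Set
$$\mathcal C=\Big\{x=\sum x_ie_i:\ x_i>0\Big\},\qquad V=\sum x_i,\qquad \xi_j=x\cdot e_j=x_j-\varepsilon\sum_{i\ne j}x_i .$$
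From now on, $\mu$ is the measure on $\mathcal C$ under which the $x_i$ are independent standard exponentials.

The set $\mathcal C\cap\{\xi_j>0\}$ is the orthogonal product of $(0,\infty)e_j$ and $Y_j=\mathcal C\cap e_j^\perp$. Since $V=\xi_j+(1+\varepsilon)\sum_{i\ne j}x_i$, on this set we have
$$\mu=c_0e^{-\xi_j}d\xi_j\otimes\pi_j,\qquad c_0=(1+\varepsilon)^{1-k}\in[\tfrac12,1].\tag{3.3}$$
Here $\pi_j$ is the probability measure on $Y_j$ under which the variables $z_i=(1+\varepsilon)x_i$, $i\ne j$, are independent standard exponentials. In particular, there is a trace inequality $\|\phi\|_{L^2(\pi_j)}\le C\|\phi\|_{H^1(\mu)}$.

On $Y_j$ we have $\xi_i=(1-\varepsilon)z_i-\varepsilon\sum_{l\ne i,j}z_l$. So $\pi_j(\xi_i>r)=(1-\varepsilon)^{k-2}e^{-r/(1-\varepsilon)}$ for $r\ge0$. Hence
$$\int_{\xi_i>r}e^{\xi_i}d\pi_j\le\frac{e^{-\varepsilon r}}{\varepsilon},\qquad\gamma:=\frac1{c_0}\int(e^{\xi_i}-1)_+\,d\pi_j=\frac{(1-\varepsilon^2)^{k-1}}{\varepsilon}.\tag{3.4}$$
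The large constant $\gamma$ is the source of fragmentation.

By (F1), there is $c_1=c_1(k)\in(0,1)$ such that the operator $B$ of $(Y_j,\pi_j)$ satisfies $(\frac14+B)^{1/2}\ge\frac12+2c_1$ on functions of mean zero. For a large parameter $a$, put
$$\delta=e^{-a},\qquad\omega=\delta^2a^{s-1},\qquad\theta=1-\varepsilon c_1/32,$$
$$K=\mathcal C\cap\{V<(2+\varepsilon)a\},\qquad O_j=\overline K\cap\{\xi_j>\theta a\}.$$
For $i\ne j$ we have $\xi_i+\xi_j\le(1-\varepsilon)V<2\theta a$ on $\overline K$. So the sets $O_j$ have disjoint closures. Objects associated with $\mu_K=\mu|_K/\mu(K)$ carry the index $K$.

**Proposition 1.** *Let $\varepsilon$ be small enough, and then $a$ large enough. Let $E$ maximize $I_K$ among subsets of $K$ with $\mu(E)=\delta$. Put $U_E=U_K1_E$, and suppose that $\{U_E>t_0\}\subset E\subset\{U_E\ge t_0\}$ a.e. Then*
$$\{x\in\overline K:U_E(x)\ge t_0\}\subset\bigcup_jO_j,\qquad\mu(E\cap O_j)>\frac{\delta}{2k}\quad\text{for all }j.$$

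In its proof, $C$ and $c$ depend only on $k$ and $s$. The constants $C_\varepsilon,c_\varepsilon$, and the rates in $o(\cdot)$ as $a\to\infty$, may also depend on $\varepsilon$. A quantity is *negligible* if its absolute value is at most $C_\varepsilon\delta^{2+c_\varepsilon}/(1+\tau)$ with $c_\varepsilon>0$. Its $\sigma$-integral is then $o(\omega)$.

### 3.3. The energy to second order

**Lemma 2.** *Let $f:\mathcal C\to[0,k]$ and $g:K\to[0,k]$ satisfy $\int_K|f-g|\,d\mu\le C_\varepsilon\delta^{2+\varepsilon/2}$. Then $I(f)-I_K(g)=o(\omega)$.*

*Proof.* Let $\chi=\min\{1,((2+\varepsilon)a-V)_+\}$. Then $\mu(\chi<1)\le C_\varepsilon\delta^{2+\varepsilon/2}$.

By (F1), $\mu$ and $\mu_K$ have spectral gap at least $c$. Interpolating the semigroup bounds on $L^2$ and $L^\infty$, we find that $\phi=R_\tau f$ satisfies $\|\phi\|_p\le C_p/(1+\tau)$ for $2\le p<\infty$. Testing its equation with $\chi^2\phi$ gives
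$$\mathcal E_\tau(\chi\phi)=\int\chi^2\phi(f-\bar f)\,d\mu+\int\phi^2|\nabla\chi|^2d\mu .$$
The variational characterization of the resolvent now yields
$$\mu(K)\langle g,R_\tau^Kg\rangle\ge2\int_K(g-\bar g)\chi\phi\,d\mu-\mathcal E_\tau(\chi\phi)=\langle f,R_\tau f\rangle+\int\big(\zeta\phi-\phi^2|\nabla\chi|^2\big)d\mu,$$
where $\zeta=2\chi(g-\bar g)-(1+\chi^2)(f-\bar f)$. The function $\zeta$ is bounded, and $\|\zeta\|_1\le C_\varepsilon\delta^{2+\varepsilon/2}$. By Hölder's inequality with $p$ large, the last integral is negligible. So is the effect of replacing $\mu(K)$ by $1$.

The opposite inequality follows in the same way from the test function $\chi R_\tau^Kg$, extended by zero. Integrate against $\sigma$. ∎

Define $\alpha\ge0$ by $\alpha(1+\alpha)=\tau$, and put
$$b=\frac2{(1+\alpha)(1+2\alpha)},\qquad M_\tau=b\delta-\delta^2\,\frac{1-e^{-2\alpha a}}{\tau},$$
$$M=\int M_\tau\,d\sigma,\qquad\gamma'=\frac{2^{s-1}\gamma}{\Gamma(s)} .$$
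At $\tau=0$, expressions are interpreted as limits.

**Lemma 3.** *Let $E_j\subset\mathcal C\cap\{\xi_j>\theta a\}$ have measures $\delta_j$ with $\sum\delta_j=\delta$. Let $f=\sum1_{E_j}$. For large $a$,*
$$I(f)\le M+\omega\Big[\gamma'\Big(1-\sum(\delta_j/\delta)^2\Big)+C\Big].$$
*In the model case $E_j=\{\xi_j>a'\}$ with $a'=a+\log(kc_0)$, we have $\delta_j=\delta/k$ and*
$$I(f)\ge M+\omega\big[\gamma'(1-1/k)-C\big].$$

*Proof.* We take $\tau>0$. All estimates are uniform in $\tau$, so they extend to $\tau=0$. Write $f_j=1_{E_j}$.

*Step 1: decomposition.* Let $w_j$ solve $(A+\tau)w_j=f_j$ in $\{\xi_j>0\}$, with $w_j=0$ on $\{\xi_j\le0\}$. Regard $w_j$ and $f_j$ as functions of $\xi=\xi_j$ with values in $L^2(\pi_j)$. With $\kappa=(\frac14+\tau+B)^{1/2}$, separation of variables gives
$$w_j(\xi)=\int_{\theta a}^\infty g(\xi,r)f_j(r)\,dr,\qquad g(\xi,r)=e^{(\xi-r)/2}\,\frac{e^{-\kappa|\xi-r|}-e^{-\kappa(\xi+r)}}{2\kappa}.\tag{3.5}$$
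Let $J_j=c_0\partial_\xi w_j(0)$ be the flux through $Y_j$.

On constants, $\kappa=\frac12+\alpha$. The corresponding scalar kernel $g_0$ satisfies $g_0\le e^{\xi-r}$ and $\int_0^\infty g_0\,e^{r-\xi}dr\le1/\tau$. Comparison with the solution whose source is $1_{\{\xi>\theta a\}}$ gives
$$0\le w_j\le\frac{2e^{\xi_j-\theta a}}{1+\tau},\qquad0\le J_j\le e^{-(1+\alpha)\theta a}.\tag{3.6}$$

For $0\le\xi<\theta a$, the $\pi_j$-mean of $w_j(\xi)$ is $m_j\phi_\tau(\xi)$, where
$$m_j=\int_{E_j}e^{-\alpha\xi_j}d\mu=\int J_j\,d\pi_j,\qquad\phi_\tau(\xi)=\frac{e^{(1+\alpha)\xi}-e^{-\alpha\xi}}{c_0(1+2\alpha)} .$$
Note that $m_j\le\delta_je^{-\alpha\theta a}$. In the model case,
$$m_j=\frac{\delta\, e^{-\alpha a'}}{k(1+\alpha)}\ge\frac\delta k\,e^{-\alpha(a+k)}.\tag{3.7}$$

On functions of mean zero, $\frac12+\kappa\ge\rho:=1+c_1+\alpha/2$. On that subspace, for $r>\xi$, the operators $g$, $\partial_\xi g$ and $B^{1/2}g$ have norm at most $e^{-\rho(r-\xi)}$. So $\tilde w_j=w_j-m_j\phi_\tau$ satisfies, in $L^2(\pi_j)$ and for $0\le\xi<\theta a$,
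$$\|\tilde w_j(\xi)\|+\|\nabla\tilde w_j(\xi)\|\le Ce^{-\rho(\theta a-\xi)},\qquad\|J_j-m_j\|\le Ce^{-\rho\theta a}.\tag{3.8}$$

Put $\nu=\sum J_j\pi_j$ and $m=\sum m_j$. Then $(A+\tau)^{-1}f=\sum w_j+(A+\tau)^{-1}\nu$. Pairing this identity with $f$ and with $\nu$ gives
$$\langle f,R_\tau f\rangle=T+\sum_{i\ne j}\int f_iw_j\,d\mu+\langle\nu,R_\tau\nu\rangle+\sum_{i\ne j}\int w_iJ_j\,d\pi_j,\tag{3.9}$$
where $T=\sum_j\int f_jw_j\,d\mu+(m^2-\delta^2)/\tau$.

*Step 2: the term $T$.* The quantity $\int f_jw_j\,d\mu$ is the supremum of $2\int f_jw\,d\mu-\mathcal E_\tau(w)$ over $w$ vanishing on $\{\xi_j\le0\}$. Drop the derivatives along $Y_j$ and maximize on each half-line separately. Since $e^{-\xi}g_0(\xi,r)$ is symmetric and $f_j\le1$, we obtain
$$\int f_jw_j\,d\mu\le2\int_{E_j}\int_{\xi_j}^\infty g_0(\xi_j,r)\,dr\,d\mu=b\int_{E_j}\big(1-e^{-(1+2\alpha)\xi_j}\big)d\mu .$$
Equality holds in the model case. In that case, (3.7) and $\alpha\le\tau$ give $T\ge M_\tau-C\delta^2e^{-2\alpha a}$.

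In general, Cauchy–Schwarz gives $m^2\le\delta\sum\int_{E_j}e^{-2\alpha\xi_j}d\mu$. Hence $T\le\sum\int_{E_j}F(\xi_j)\,d\mu$, where
$$F(\xi)=b-be^{-(1+2\alpha)\xi}-\delta\,\frac{1-e^{-2\alpha\xi}}\tau,\qquad F'(\xi)=\frac{2e^{-2\alpha\xi}}{1+\alpha}(e^{-\xi}-\delta).$$
Thus $F$ is largest at $\xi=a$, and $T\le\delta F(a)\le M_\tau$.

*Step 3: the two middle terms of (3.9).* Translation by $re_i$ decreases $\xi_j$ by $\varepsilon r$. So (3.3), (3.4) and (3.6) give, for $i\ne j$,
$$0\le\int f_iw_j\,d\mu\le\frac{C_\varepsilon e^{-(2+\varepsilon)\theta a}}{1+\tau}.$$
This is negligible, because $(2+\varepsilon)\theta>2$. The trace inequality, the spectral gap and (3.8) give
$$0\le\langle\nu,R_\tau\nu\rangle\le C\sum\|J_j\|^2\le C\delta^2e^{-\alpha\theta a}.$$

*Step 4: the last term of (3.9).* Put $\ell=c_1a/8$ and
$$\gamma_\tau=\int_{0<\xi_i<\ell}\phi_\tau(\xi_i)\,d\pi_j ,$$
which is the same for all $i\ne j$. We pass from $\int w_iJ_j\,d\pi_j$ to $m_im_j\gamma_\tau$ by three replacements.

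1. Discard $\{\xi_i\ge\ell\}$. By (3.4) and (3.6), the error is at most $C_\varepsilon e^{-(2+\alpha)\theta a-\varepsilon\ell}$.
2. Replace $w_i$ by $m_i\phi_\tau(\xi_i)$. Extend $\tilde w_i$ by zero to $\{\xi_i\le0\}$, cut it off between $\xi_i=\ell$ and $\xi_i=\ell+1$, and apply the trace inequality on $Y_j$. By (3.6) and (3.8), the error is at most $Ce^{-(1+\alpha)\theta a-(1+c_1)(\theta a-\ell)}$.
3. Replace $J_j$ by $m_j$. Since $m_i\phi_\tau\le2\delta e^\ell$ on $(0,\ell)$, the error is at most $C\delta e^{\ell-\rho\theta a}$.

The choices of $\theta$ and $\ell$ make all three errors negligible.

*Step 5: integration in $\tau$.* Substitute $\tau=r/a$. Then $a\alpha\to r$ and $a\alpha\ge\frac12\min(r,\sqrt r)$. Hence $\int e^{-\alpha a/2}d\sigma\le Ca^{s-1}$, and the errors in Steps 2 and 3 contribute at most $C\omega$.

By (3.4), $\gamma_\tau\le C_\varepsilon e^{\alpha\ell}$, and $\gamma_{r/a}\to\gamma$ for each fixed $r$. If $z/a\to\zeta\ge\frac12$, dominated convergence gives
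$$a^{1-s}\int\gamma_\tau e^{-2\alpha z}\,d\sigma\longrightarrow\gamma'\zeta^{s-1}.$$
For the upper bound, use $z=\theta a$ and note that $\gamma'(\theta^{s-1}-1)\le C$. For the lower bound, use (3.7) and $z=a+k$. ∎

The model sets are disjoint within $K$. Enlarging the union of their traces on $K$ by measure at most $k\mu(K^c)$ produces an admissible set. Lemmas 2 and 3 therefore show that a maximizer $E$ satisfies
$$I_K(E)\ge M+\omega\big[\gamma'(1-1/k)-C\big]=2h\delta-o(\delta),\qquad h:=\tfrac12\int b\,d\sigma.\tag{3.10}$$

Let $Z$ be a standard Gaussian variable. The Laplace transform of $t\mapsto\mathbb P(Z\ge\sqrt{t/2})$ is $b/2$. Consequently
$$\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\,\mathbb P\big(Z\ge q\sqrt{t/2}\big)\,dt=hq^{-2s}\qquad(q>0).\tag{3.11}$$

### 3.4. Proof of Proposition 1

In Steps 1–4, $\varepsilon$ is fixed, and all norms and semigroups refer to $\mu_K$. Put $v=\mu_K(E)=\delta(1+o(1))$. For $F\subset E$, write $U_F=U_K1_F$.

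*Step 1: potentials are small near the vertex.* The spectral gap gives $\|U_F\|_2^2\le C\delta$. Using (F2) and (3.2) with $r=|x-y|\le1$, we get
$$|U_F(x)-U_F(y)|\le Ca^2|x-y|^{s/2}.$$
If $|U_F(x)|\ge1/a$, then $|U_F|\ge1/(2a)$ on the part of $K$ within distance $a^{-C}$ of $x$. By convexity, this part has measure at least $a^{-C'}e^{-V(x)}$. Hence
$$|U_F(x)|\ge1/a\quad\Longrightarrow\quad V(x)\ge a-C\log a.\tag{3.12}$$

*Step 2: a drift estimate.* Let $\xi_*=\max_j\xi_j$. On $\overline{\mathcal C}$,
$$\xi_*\le|x|\le V\le C|x|,\qquad|x|^2=\sum x_j\xi_j\le V\xi_* .$$
For small $\eta>0$, choose $p\ge3$ with $k^{1/p}\le1+\eta$, and set
$$\psi_0=\Big(\sum(\xi_j)_+^p\Big)^{1/p},\qquad\psi=(1-\eta)\psi_0+\eta|x| .$$
Then $\xi_*\le\psi\le(1+C\eta)\xi_*$. Fix $\eta$ so that $(1+C\eta)\theta<1$.

The function $\psi$ is $C^2$ away from $0$ and homogeneous of degree one. We have $\nabla\psi_0=\sum y_je_j$ with $y_j=((\xi_j)_+/\psi_0)^{p-1}$. These coefficients satisfy $\sum y_j^2\le1\le\sum y_j$. Therefore
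$$|\nabla\psi|\le1,\qquad q:=\nabla V\cdot\nabla\psi\ge1+\eta\Big(\frac V{|x|}-1\Big)\ge1.\tag{3.13}$$
On the face $x_j=0$ we have $y_j=0$, so $\nabla\psi$ is tangent to that face. On the face $V=(2+\varepsilon)a$, the outer normal derivative of $\psi$ is positive.

The semigroup $P_t$ is that of the normally reflected diffusion $X_t$ in $\overline K$ with generator $\mathcal L=\Delta-\nabla V\cdot\nabla$; see [17] for its construction. By the preceding observations, reflection does not increase $\psi$. Put
$$\Psi_t(x)=\mathbb P_x\big(\psi(X_t)\ge\psi(x)\big).$$
We bound this uniformly on $\{V\ge a/2\}$ in two ways.

First fix $t$. By convexity, reflection does not increase $|X_r-x|$, so $\sup_{r\le t}|X_r-x|$ is tight uniformly in $x$ and $a$. Also $|D^2\psi|\le C_\varepsilon/|x|$. If $W$ is the driving Brownian motion, Itô's formula gives
$$\psi(X_t)-\psi(x)\le\sqrt2\,\nabla\psi(x)\cdot W_t-q(x)t+o(1)$$
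with the error tending to zero in probability. Hence $\Psi_t(x)\le\mathbb P(Z\ge q(x)\sqrt{t/2})+o(1)$.

Next let $\Phi>0$ be a smooth nondecreasing function of $\psi$ that is constant near $0$ and equals $e^{\psi/2}$ for $\psi\ge1$. By (3.13), $\mathcal L\Phi\le-\Phi/8+C_\varepsilon$. Itô's formula and Markov's inequality give
$$\Psi_t(x)\le e^{-t/8}+C_\varepsilon e^{-\psi(x)/2}.$$

Together with (3.11), these two bounds yield
$$\frac1{\Gamma(s)}\int_0^{a^3}t^{s-1}\Psi_t(x)\,dt\le h\,q(x)^{-2s}+o(1)\quad\text{uniformly on }\{V\ge a/2\}.\tag{3.14}$$

*Step 3: $t_0\ge h-o(1)$.* Let $F\subset E$ and $F'=F\cap\{V\ge a/2\}$. By (3.12),
$$I_K(F)-I_K(F')=\int_{F\setminus F'}(U_F+U_{F'})\,d\mu_K=o(v).$$
Reversibility gives $\langle1_{F'},P_t1_{F'}\rangle\le2\int_{F'}\Psi_t\,d\mu_K$. By the spectral gap, times $t>a^3$ contribute $o(v)$ to $I_K(F')$. So (3.14) gives, uniformly in $F$,
$$I_K(F)\le2h\mu_K(F)+o(v).\tag{3.15}$$

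Fix $\zeta>0$ and take $F=E\cap\{U_E\le h-\zeta\}$. By (3.10),
$$I_K(E\setminus F)\ge I_K(E)-2\int_FU_E\,d\mu_K\ge2hv-2(h-\zeta)\mu_K(F)-o(v).$$
Comparing with (3.15) for $E\setminus F$, we find $\mu_K(F)=o(v)$.

Suppose $t_0<h-5\zeta$. By (3.2), there is $r>0$, independent of $a$, with $\|P_rU_E-U_E\|_\infty\le\zeta$. The function
$$\phi=\min\{2\zeta,(P_rU_E-h+4\zeta)_+\}$$
vanishes off $E$ and equals $2\zeta$ on $E\setminus F$. Also $\|\nabla\phi\|_2\le r^{-1/2}\|U_E\|_2\le C\sqrt{v/r}$. Now (F1) gives
$$\zeta v\le C\int_F|\nabla\phi|\,d\mu_K\le C\sqrt{\mu_K(F)\,v/r}=o(v),$$
which is impossible for large $a$.

*Step 4: localization.* Let $x^*$ minimize $\psi$ on the compact set $\{U_E\ge t_0\}$. Step 3 and (3.12) give $V(x^*)\ge a-C\log a$.

Since $E\subset\{\psi\ge\psi(x^*)\}$ a.e., we have $P_t1_E(x^*)\le\Psi_t(x^*)$. By (3.1), times $t>a^3$ contribute $o(1)$ to $U_E(x^*)$. Thus
$$h-o(1)\le t_0\le U_E(x^*)\le h\,q(x^*)^{-2s}+o(1).$$
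So $q(x^*)\to1$, and (3.13) gives $V(x^*)/|x^*|\to1$. Every $x$ with $U_E(x)\ge t_0$ therefore satisfies
$$(1+C\eta)\xi_*(x)\ge\psi(x^*)\ge\xi_*(x^*)\ge\frac{|x^*|^2}{V(x^*)}\ge(1-o(1))a .$$
Hence $\xi_*(x)>\theta a$ for large $a$. This is the first assertion.

*Step 5: equidistribution.* We can now apply Lemmas 2 and 3 to $E_j=E\cap O_j$. Comparing with (3.10),
$$\gamma'\sum_j\Big(\frac{\delta_j}\delta-\frac1k\Big)^2=\gamma'\Big(\sum_j\frac{\delta_j^2}{\delta^2}-\frac1k\Big)\le C .$$
Here $\gamma'\ge c/\varepsilon$, and $C$ does not depend on $\varepsilon$. For small $\varepsilon$, every $\delta_j$ exceeds $\delta/(2k)$. ∎

### 3.5. Passage to convex domains

Fix $\varepsilon$ and $a$ as in Proposition 1, and let $v=\delta/\mu(K)$. For large $n$, put
$$r_n(x)=\frac1n\Big(1-\frac{V(x)}n\Big),\qquad\Omega_n'=\{(x,y)\in K\times\mathbb R^n:|y|<r_n(x)\}.$$
This set is convex. Choose a smooth uniformly convex $\Omega_n\subset\Omega_n'$ with $|\Omega_n|\ge(1-1/n)|\Omega_n'|$. Let $\mu_n$ be its normalized volume, with associated $U_n$ and $I_n$. Write $\Pi(x,y)=x$. Since $(1-V/n)^n\to e^{-V}$ uniformly on $K$, we have $\Pi_\#\mu_n\to\mu_K$ in total variation.

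**Lemma 4.** *Suppose $0\le f_n\le1$ and $\Pi_\#(f_n\mu_n)\to f\mu_K$ weakly. Then $\|U_nf_n-(U_Kf)\circ\Pi\|_\infty\to0$. In particular, $I_n(f_n)\to I_K(f)$.*

*Proof.* Fix $\tau\ge0$. By (3.1), the functions $\phi_n=R_\tau f_n$ are uniformly bounded and uniformly Lipschitz. Extend them to $\Omega_n'$ with the same bounds.

Let $\hat\phi_n(x)$ be the average of $\phi_n(x,r_n(x)z)$ over $|z|<1$. Then $\phi_n-\hat\phi_n\circ\Pi=O(1/n)$. Moreover, $\nabla\hat\phi_n$ differs from the fibre average of $\nabla_x\phi_n$ by $O(1/n^2)$.

Along a subsequence, $\hat\phi_n$ converges uniformly to a Lipschitz function $\phi$ of mean zero, and the gradients converge weakly-$*$. Test the equation for $\phi_n$ with smooth functions of $x$ and pass to the limit. This gives $\phi=R_\tau^Kf$, so the whole sequence converges. Finally, integrate against $\sigma$, using the bound $O(1/(1+\tau))$ from (3.1). ∎

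We next linearize the eigenvalue problem. Fix $n$, and let $I_n^*=\sup\{I_n(D):\mu_n(D)=v\}$. Put $\eta=\beta/(1+\beta)-v$, so that $m_D=(1+\beta)(1_D-v-\eta)$.

For any admissible $D'$, use $1+\eta\,U_n1_{D'}/I_n(D')$ in the Rayleigh quotient. The numerator is $\eta^2/I_n(D')$ and the denominator is $(1+\beta)(\eta+O(\eta^2))$. Hence
$$\limsup_{\eta\downarrow0}\Lambda'/\eta\le1/I_n^*.\tag{3.16}$$
For an optimal $D$, normalize $\int u\,d\mu_n=1$. Then $u=1+\Lambda'U_n[(1_D-v-\eta)u]$. For small $\eta$, the associated Neumann series converges in both $L^2$ and $L^\infty$. It gives, uniformly,
$$g:=(u-1)/\Lambda'=U_n1_D+O(\eta).$$
The identity $\int m_Du=0$ becomes $\eta=\Lambda'(I_n(D)+O(\eta))$. By (3.16), there is $\eta_n>0$ such that, for $\eta<\eta_n$, every optimal $D$ satisfies
$$I_n(D)\ge I_n^*-\frac1n,\qquad\|g-U_n1_D\|_\infty\le\frac1n.\tag{3.17}$$

Suppose the conclusion of Theorem B fails for such optimal sets $D_n$ along a sequence $n\to\infty$. Pass to a subsequence with $\Pi_\#(1_{D_n}\mu_n)\to f\mu_K$. Then $0\le f\le1$ and $\int f\,d\mu_K=v$.

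Let $E'\subset K$ have $\mu_K(E')=v$. The set $\Pi^{-1}E'\cap\Omega_n$ becomes admissible after a modification of measure $o(1)$. So Lemma 4 and (3.17) give $I_K(f)\ge I_K(E')$. On the class $\{0\le f\le1,\ \int f\,d\mu_K=v\}$, the functional $I_K$ is weakly continuous and strictly convex, and indicators are weakly dense. Therefore $f=1_E$ for a maximizer $E$.

We have $\{g_n>t_n\}\subset D_n\subset\{g_n\ge t_n\}$ a.e., and $g_n-U_E\circ\Pi\to0$ uniformly. Along a further subsequence $t_n\to t_0$, and then $\{U_E>t_0\}\subset E\subset\{U_E\ge t_0\}$ a.e.

By Proposition 1, $U_E<t_0$ on the compact set $\overline K\setminus\bigcup O_j$. Hence $D_n\subset\bigcup\Pi^{-1}O_j$ a.e. for large $n$. These $k$ sets are at positive distance from one another, and
$$\mu_n(D_n\cap\Pi^{-1}O_j)\longrightarrow\mu_K(E\cap O_j)>\frac v{2k}.$$
This is a contradiction.

Finally, $I_n(D^c)=I_n(D)$ and $U_n1_{D^c}=-U_n1_D$. For the volume fraction $1-v$, the same argument therefore applies to $D_n^c$ and $-g_n$. ∎

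## 4. Proof of Theorem C

Here $u$ is positive on $\overline\Omega$ and belongs to $W^{2,p}(\Omega)$ for all finite $p$. Since $|\Delta u|\ge c>0$ a.e., its level sets are null. Normalize $u$ so that $D=\{u>1\}$. Put
$$\tau=\Lambda\beta,\qquad f=\Lambda'u1_D=(\tau-\Delta)u,$$
$$Q(\phi)=\int(|\nabla\phi|^2+\tau\phi^2)-\Lambda'\int_D\phi^2 .$$
The function $u$ lies in the kernel of $Q$. Let $\nu$ be the measure $|\nabla u|^{-1}\mathcal H^{N-1}$ on $\Sigma=\{x\in\Omega:u=1,\ \nabla u\ne0\}$. We assume no regularity of the rest of the free boundary.

For $w\in C(\overline\Omega)$, there is a unique level $t(w)$ with $|\{w>t(w)\}|\le|D|\le|\{w\ge t(w)\}|$. It depends 1-Lipschitz continuously on $w$ in the supremum norm.

Suppose $w\in C^1(\overline\Omega)$ is positive and $t(w)=1$. Apply optimality to a set of measure $|D|$ lying between $\{w>1\}$ and $\{w\ge1\}$. This gives
$$Q(w)\ge\Lambda'\int_{\{(u-1)(w-1)<0\}}|w^2-1|.\tag{4.1}$$

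*Step 1: stability.* Let $\phi\in C^1(\overline\Omega)$, and write $t(u+\varepsilon\phi)=1+\varepsilon c_\varepsilon$. Along a sequence $\varepsilon\to0$, we have $c_\varepsilon\to c$. Apply (4.1) to $(u+\varepsilon\phi)/(1+\varepsilon c_\varepsilon)$ and divide by $\varepsilon^2$. Using $u$ as a coordinate near $\Sigma$, Fatou's lemma gives
$$Q(\phi)\ge\Lambda'\int(\phi-c)^2d\nu\qquad\text{for some }c=c(\phi).\tag{4.2}$$

It follows that $\nu$ is finite. Otherwise some $x_0\in\overline\Omega$ would have only neighbourhoods of infinite measure. Since $N\ge2$, there are functions $\phi$ equal to $1$ near $x_0$, with shrinking supports and $H^1$ norms tending to zero. For them, (4.2) forces $c=1$, and then $\nu(\overline\Omega\setminus\{x_0\})=0$. This is impossible because $\nu$ has no atoms.

*Step 2: $\nabla1_D=\nabla u\,\nu$ in $\Omega$.* This is clear on $\{\nabla u\ne0\}$. Given two distinct points of $\Omega$, take cutoffs $\phi_1,\phi_2\ge0$ with disjoint supports, equal to $1$ on balls $B_1,B_2$ about those points.

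By continuity of $t(\cdot)$, there are $\varepsilon_1,\varepsilon_2\ge0$ with $\max(\varepsilon_1,\varepsilon_2)=2\varepsilon$ and $t(u+\varepsilon_1\phi_1-\varepsilon_2\phi_2)=1$. The left side of (4.1) is then $O(\varepsilon^2)$. Hence
$$|B_1\cap\{1-\varepsilon<u<1\}|\le C\varepsilon\qquad\text{or}\qquad|B_2\cap\{1<u<1+\varepsilon\}|\le C\varepsilon .$$
One alternative holds along a sequence $\varepsilon\to0$. On the corresponding ball, approximate $1_D$ by piecewise linear functions of $u$ that rise from $0$ to $1$ across this band. In the limit, $\nabla1_D$ equals the continuous field $\nabla u$ times a finite measure. So it does not charge $\{\nabla u=0\}$, and the identity holds on that ball.

The identity thus holds near all points except possibly one. That point is removable, because it admits cutoffs with $\int|\nabla\chi|\to0$.

*Step 3: linear independence.* Write $S(D)=\overline D=S_1\sqcup\dots\sqcup S_l$ with the $S_j$ compact and nonempty. Put $f_j=f1_{S_j}$ and
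$$b_j=\int_{S_j}\nabla u\,d\nu\in\mathbb R^N .$$
We claim that the $b_j$ are linearly independent.

Suppose $\sum a_jb_j=0$. Let $a$ be a smooth function equal to $a_j$ near $S_j$, and put $g=af$. By Step 2, $g\in BV(\Omega)$ and
$$\nabla g=\Lambda'a\nabla u\,(1_Ddx+\nu).$$
Apply (4.2) to the components of a vector field $X$. Use $|Y|^2\ge2Y\cdot a\nabla u-a^2|\nabla u|^2$ both on $\Sigma$ and on $D$. The constants from (4.2) drop out because $\int a\nabla u\,d\nu=0$. We obtain
$$\mathcal J(X):=\int(|DX|^2+\tau|X|^2)-2\int X\cdot d\nabla g+\int\nabla u\cdot d\nabla(a^2f)\ge0 .$$
By density, this holds for all $X\in W^{1,p}$ with $p>N$.

Take $X=\nabla w$ with $w=G_\tau g$. Reilly's identity for Neumann functions [9, Theorem 3.1.1.1] states that
$$\int|D^2w|^2=\int(\Delta w)^2-\int_{\partial\Omega}\mathrm{II}(\nabla w,\nabla w),$$
where the second fundamental form $\mathrm{II}$ is nonnegative. Both $\nabla u$ and $\nabla w$ are tangent to $\partial\Omega$. Integration by parts therefore gives
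$$\begin{aligned}\mathcal J(\nabla w)&=\int g\Delta w-\int a^2f\Delta u-\int_{\partial\Omega}\mathrm{II}(\nabla w,\nabla w)\\&=-\frac\tau2\sum_{i,j}(a_i-a_j)^2\langle f_i,G_\tau f_j\rangle-\int_{\partial\Omega}\mathrm{II}(\nabla w,\nabla w).\end{aligned}$$
Since $\mathcal J\ge0$, all the $a_j$ are equal.

If they are nonzero, we may take $a\equiv1$ and $w=u$. Then $\nabla u$ minimizes $\mathcal J$. Moreover, $\nabla u=0$ on the nonempty relatively open set $T\subset\partial\Omega$ where $\mathrm{II}$ is positive definite.

For smooth fields $\zeta$ vanishing near $\partial\Omega\setminus T$, two integrations by parts give $\int D^2u:D\zeta=\int\Delta u\operatorname{div}\zeta$. The Euler–Lagrange equation of $\mathcal J$ becomes
$$\int\Delta u\operatorname{div}\zeta+\int\zeta\cdot d\nabla(\Delta u)=0 .$$
So the $BV$ function $\Delta u=\tau u-f$ has zero trace on $T$. This contradicts $|\Delta u|\ge c$ and proves the claim.

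Thus $l\le N$ for every such partition, so there are at most $N$ patches. Now take the $S_j$ to be the patches. By the Gauss–Green formula,
$$0\ne b_j=\int_{\partial\Omega}\operatorname{tr}(1_{D\cap S_j})\,n\,d\mathcal H^{N-1},$$
where $n$ is the outer normal. Hence $\mathcal H^{N-1}(S_j\cap\partial\Omega)>0$. ∎
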